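\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\BE}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dint}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Exact rates of Gaussian approximation and stable limits for the radial spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The edge lengths of the radial spanning tree of a Poisson point process of intensity $t$ in a convex body in $\R^d$ are raised to a real power $a\neq0$ and summed. The sum is shown to be asymptotically Gaussian if and only if $a\geq -d/2$. In this whole range the leading term of the approximation error is identified, both in Kolmogorov and in total variation distance. Its order is $t^{-1/2}$ for $a>-d/3$, $t^{-1/2}\log t$ for $a=-d/3$, $t^{1+d/(2a)}$ for $-d/2<a<-d/3$, and $1/\log t$ for $a=-d/2$. No normalization improves these orders, except for at most finitely many $a>-d/3$ at which the leading term vanishes. The paper also contains Edgeworth expansions and a quantitative stable limit theorem for $a<-d/2$.
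\end{abstract}

\section{Introduction and results}

Stein's method has produced Berry--Esseen bounds for many geometric random graphs, see for instance \cite{LPS,LSY}. These bounds usually need more moments than their counterparts for independent summands, and they seldom come with a matching lower bound. Here we determine the exact accuracy of the Gaussian approximation for the radial spanning tree of Baccelli and Bordenave \cite{BB}, over the full range of power weights.

Fix $d\geq2$ and a compact convex set $W\subset\R^d$ of volume $V>0$ with $0\in W$. The origin may lie on the boundary. Let $\eta_t$ be a homogeneous Poisson point process of intensity $t$ in $W$. For a finite set $\xi\subset\R^d$ and $x\neq0$ put
$$
\ell(x,\xi):=\min\{\|x-y\|: y\in\xi\cup\{0\},\ \|y\|<\|x\|\}\,,
$$
and call a minimizer $y$ the parent of $x$. Joining every point of $\eta_t$ to its almost surely unique parent gives the radial spanning tree. We study
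$$
\cL_t^{(a)}:=\sum_{x\in\eta_t}\ell(x,\eta_t)^a\qquad\text{and}\qquad F_t:=t^{a/d}\cL_t^{(a)}\,,\qquad a\in\R\,.
$$
Throughout, $\kappa_d$ is the volume of the unit ball and $\beta:=\kappa_dV/2$. For $a<0$ we put
$$
\alpha:=d/|a|\qquad\text{and}\qquad \nu(\mathrm dy):=\alpha y^{-\alpha-1}\dint y\,,\quad y>0\,.
$$
We write $d_K$ and $d_{TV}$ for the supremum of $|\BP(X\in A)-\BP(Y\in A)|$ over all half-lines and over all Borel sets $A$, respectively. Moreover, $Z$ is a standard Gaussian random variable with distribution function $\Phi$ and density $\phi$.

For $a\geq0$, Schulte and Th\"ale \cite{ST} proved variance asymptotics and a central limit theorem with the bound $Ct^{-1/2}$ in $d_K$. They observed that this order is attained for $a=0$, where $F_t$ is Poisson distributed. A hyperbolic analogue is given in \cite{RSTT}. Negative powers are covered by a theorem of Trauthwein \cite[Theorem 5.8]{Tr}. If $0$ is an interior point of $W$, it gives the order $t^{-1/2}$ for $-d/4<a<0$ and $t^{2/\alpha-1+\varepsilon}$ for $-d/2<a\leq-d/4$, in Kolmogorov and Wasserstein distance. The optimality of rates of the latter type is left open there. In total variation, Cong and Xia \cite{CX} obtained the order $t^{-1/2}(\log t)^{5d/2}$ for non-singular, exponentially stabilizing scores with third moments. Their scores are translation invariant, which $\ell$ is not.

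Our first result introduces the constants which govern the error. By $\cum_j$ we denote the $j$th cumulant.

\begin{theorem}\label{thm:cum}
There are constants $v_a\in(0,\infty)$, $a>-d/2$, and $w_a\in\R$, $a>-d/3$, depending only on $a$ and $d$, such that in the respective ranges
$$
\lim_{t\to\infty}t^{-1}\Var F_t=v_aV\qquad\text{and}\qquad\lim_{t\to\infty}t^{-1}\cum_3F_t=w_aV\,.
$$
The set $\cZ_d:=\{a>-d/3:w_a=0\}$ is finite.
\end{theorem}

For $a<0$ and $b>0$ let $F_t^{[b]}$ be the sum of those terms $t^{a/d}\ell(x,\eta_t)^a$ of $F_t$ which do not exceed $b$. For $a\geq-d/2$ we put $X_t:=(F_t-\BE F_t)/\sigma_t$, where $\sigma_t^2:=\Var F_t$ if $a>-d/2$. At $a=-d/2$ the variance is infinite, and we take $\sigma_t^2:=\Var F_t^{[b]}$ with $b=(\beta t\log t)^{1/2}$. We shall see that then
\begin{equation}\label{eq:sigma}
\sigma_t^2=\beta t\log(t\log t)+O(t)\,.
\end{equation}
Finally, for $2\leq\alpha<3$ let
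$$
G_\alpha(x):=\int_0^\infty\Big(\Phi(x-y)-\Phi(x)+y\Phi'(x)-\frac{y^2}{2}\Phi''(x)\I\{\alpha>2\text{ or }y\leq1\}\Big)\,\nu(\mathrm dy)\,.
$$
The main result reads as follows.

\begin{theorem}\label{thm:main}
Let $a\geq-d/2$, $a\neq0$, and define $\rho_t$ and $G$ by
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l}
 &\rho_t&G\\ \hline
a>-d/3& t^{-1/2}& -\frac16w_aV(v_aV)^{-3/2}\,\Phi'''\\
a=-d/3& t^{-1/2}\log t& -\frac14\beta(v_aV)^{-3/2}\,\Phi'''\\
-d/2<a<-d/3& t^{1-\alpha/2}& \beta(v_aV)^{-\alpha/2}\,G_\alpha\\
a=-d/2& 1/\log t& G_2
\end{array}
$$
Then, as $t\to\infty$ and uniformly in Borel sets $A\subset\R$,
\begin{equation}\label{eq:main}
\BP(X_t\in A)=\BP(Z\in A)+\rho_t\int_AG'(x)\dint x+o(\rho_t)\,.
\end{equation}
In particular,
$$
\lim_{t\to\infty}\frac{d_K(X_t,Z)}{\rho_t}=\sup_{x\in\R}|G(x)|\,,\qquad
\lim_{t\to\infty}\frac{d_{TV}(X_t,Z)}{\rho_t}=\frac12\int_\R|G'(x)|\dint x\,.
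$$
If $a\notin\cZ_d$, both limits are positive, and moreover
\begin{equation}\label{eq:lower}
\liminf_{t\to\infty}\ \rho_t^{-1}\inf_{\mu\in\R,\,\tau>0}d_K(\cL_t^{(a)},\mu+\tau Z)>0\,.
\end{equation}
\end{theorem}

For $a>-d/3$ the first limit equals $|w_a|/(6\sqrt{2\pi Vv_a^3})$, and the second is $1+4e^{-3/2}$ times as large. Thus, for $a>0$, the bound of \cite{ST} holds in total variation and is attained for all but finitely many $a$. On $-d/2<a\leq-d/4$ the order $\rho_t$ is smaller than that in \cite{Tr}, since $1-\alpha/2<2/\alpha-1$ for $\alpha>2$. We have not been able to decide whether $\cZ_d$ is empty, or whether it contains $a=1$. At a point of $\cZ_d$ the theorem shows that both distances are $o(t^{-1/2})$. The case $a=0$ has to be excluded because then $d_{TV}(X_t,Z)=1$.

The expansion can be continued as far as $F_t$ has moments, that is, up to order $m$ if $a>-d/m$. With the Hermite polynomials $\mathrm{He}_n:=(-1)^n\phi^{(n)}/\phi$ put
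$$
f_{m,t}:=\phi\sum \mathrm{He}_{3n_3+\ldots+mn_m}\prod_{j=3}^m\frac1{n_j!}\Big(\frac{\cum_jX_t}{j!}\Big)^{n_j},
$$
where the sum extends over all integers $n_3,\ldots,n_m\geq0$ with $\sum_j(j-2)n_j\leq m-2$.

\begin{theorem}\label{thm:edge}
Let $m\geq3$ be an integer, $a>-d/m$ and $a\neq0$. Then, uniformly in Borel sets $A\subset\R$,
$$
\BP(X_t\in A)=\int_Af_{m,t}(x)\dint x+o(t^{-(m-2)/2})\,.
$$
\end{theorem}

Below $-d/2$ the shortest edges dominate. In this range we put
$$
\sigma_t:=(\beta t)^{1/\alpha}\,,\qquad X_t:=(F_t-\BE F_t^{[\sigma_t]})/\sigma_t\,,
$$
and we let $S_\alpha$ be the $\alpha$-stable random variable with
\begin{equation}\label{eq:stable}
\log\BE e^{isS_\alpha}=\int_0^\infty\big(e^{isy}-1-isy\I\{y\leq1\}\big)\,\nu(\mathrm dy)\,.
\end{equation}

\begin{theorem}\label{thm:stable}
Let $a<-d/2$. Then $d_{TV}(X_t,S_\alpha)\to0$ as $t\to\infty$, and there is a constant $C$ depending only on $W$, $a$ and $d$ such that
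$$
d_K(X_t,S_\alpha)\leq C\big(t^{1-2/\alpha}+t^{-2/d}+\I\{\alpha=1\}\,t^{-1}(\log t)^2\big)\,,\qquad t\geq2\,.
$$
\end{theorem}

By the convergence of types theorem, no normalization of $\cL_t^{(a)}$ has a non-degenerate Gaussian limit for $a<-d/2$. We do not claim that the rate in Theorem \ref{thm:stable} is optimal. Related stable limits are known for the Gilbert graph and for distance-power $U$-statistics \cite{DST,RST}.

The proofs work with characteristic functions. For $m$-dependent random fields, expansions of this kind go back to Heinrich \cite{He}, and the induction in Lemma \ref{lem:expansion} is Dobrushin's \cite{Do}, see also \cite{SS}. Conditioning on local configurations to create independent summands is a device found in \cite{AB,CX}, and the comparison with the directed spanning forest is taken from \cite{BB,ST}. The ingredient specific to the tree is Lemma \ref{lem:forest}. Because the edges form no cycles, joint moments of several edge weights are controlled by a product of $L^1$-norms. As a result, the heavy tail enters to leading order only through a term involving a single edge.

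Section \ref{sec:prel} collects standard tools. Theorem \ref{thm:cum} is proved in Section \ref{sec:cum}, Theorems \ref{thm:main} and \ref{thm:edge} in Section \ref{sec:main}, and Theorem \ref{thm:stable} in Section \ref{sec:stable}.

\section{Preliminaries}\label{sec:prel}

\paragraph{Notation.}
We write $\lambda_d$ for Lebesgue measure, $B^d(x,r)$ for a closed ball, $[k]:=\{1,\ldots,k\}$ and $\hat f(s):=\int e^{isx}f(x)\dint x$. The constants $c,C\in(0,\infty)$ and those in $O(\cdot)$ may depend on $W$, $d$, $a$ and on fixed orders of expansion, but not on $t$ or on a Fourier variable. We always assume that $t$ is large. In a term $O(t^{-p})$ the exponent $p$ may be chosen as large as we wish.

\paragraph{Poisson point processes.}
The process $\eta:=t^{1/d}\eta_t$ has unit intensity in $W_t:=t^{1/d}W$, and $F_t=\sum_{x\in\eta}\ell(x,\eta)^a$. Adding points to $\xi$ can only decrease $\ell(x,\xi)$. With the convention $\ell(0,\xi):=0$, Lemma 3.2 of \cite{ST} states that
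\begin{equation}\label{eq:tail}
\BP(\ell(x,\eta)\geq r)\leq e^{-cr^d}\,,\qquad x\in W_t\,,\ r\geq0\,.
\end{equation}
We use the Mecke formula \cite[Theorem 4.4]{LP}: for non-negative or integrable $f$, the expected sum of $f(x_1,\ldots,x_k,\eta)$ over all $k$-tuples of distinct points of $\eta$ equals $\int_{W_t^k}\BE f(x_1,\ldots,x_k,\eta\cup\{x_1,\ldots,x_k\})\dint x$.

\paragraph{Cumulants.}
Given numbers $M_B$, $B\subset[k]$, with $M_\emptyset=1$, let
\begin{equation}\label{eq:ursell}
U:=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}M_B\,,
\end{equation}
where $\pi$ runs through the partitions of $[k]$. We need two classical facts.
\begin{itemize}
\item[(U1)] If $[k]$ splits into non-empty sets $I,J$ with $M_B=M_{B\cap I}M_{B\cap J}$ for all $B$, then $U=0$.
\item[(U2)] If $M_B=\mu_{|B|}$ depends only on $|B|$, then $U/k!$ is the coefficient of $z^k$ in the formal series $\log(1+\sum_{j\geq1}\mu_jz^j/j!)$.
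\end{itemize}

\paragraph{Fourier inversion.}
If $Y$ has a density bounded by $D$, Esseen's inequality \cite[Section XVI.3]{Fe} says that, for all $T>0$,
\begin{equation}\label{eq:esseen}
d_K(X,Y)\leq\frac1\pi\int_{-T}^T\frac{|\BE e^{isX}-\BE e^{isY}|}{|s|}\dint s+\frac{24D}{\pi T}\,.
\end{equation}
For the total variation distance we use the following substitute.

\begin{lemma}\label{lem:inv}
Let $X$ be a random variable and $E$ an event such that $\tilde\chi(s):=\BE[e^{isX}\I_E]$ is integrable. Let $f$ be a real integrable function with integral one and with integrable $\hat f$. Then, for all $T>0$,
$$
\sup_A\Big|\BP(X\in A)-\int_Af\dint x\Big|\leq T\int_\R|\tilde\chi-\hat f|\dint s+\int_{|x|>T}|f|\dint x\,.
$$
\end{lemma}

\begin{proof}
The measure $\BP(\{X\in\cdot\}\cap E)$ has a density $\tilde f\geq0$, and $|\tilde f-f|\leq(2\pi)^{-1}\int|\tilde\chi-\hat f|\dint s$ almost everywhere. The signed measure $\BP(X\in\cdot)-f\dint x$ has total mass zero, so the supremum equals the mass of its negative part. This is at most $\int(f-\tilde f)_+\dint x$, and it remains to split the integral at $|x|=T$.
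\end{proof}

\section{Proof of Theorem \ref{thm:cum}}\label{sec:cum}

We start with the deterministic inequality announced in the introduction.

\begin{lemma}\label{lem:forest}
Let $h_1,\ldots,h_k:(0,\infty)\to[0,\infty)$ be measurable and vanish on $(R,\infty)$. Let $\xi\subset\R^d$ be finite, let $A\subset\R^d$ be a Borel set, and let $N$ be the number of points of $\xi\cup\{0\}$ within distance $R$ of $A$. Then
$$
\int_{A^k}\prod_{j=1}^kh_j\big(\ell(x_j,\xi\cup\{x_1,\ldots,x_k\})\big)\dint x\leq(N+k)^k\prod_{j=1}^k\int_{\R^d}h_j(\|y\|)\dint y\,.
$$
\end{lemma}

\begin{proof}
Where the integrand is non-zero, every $x_j$ has a parent $p_j$ among the $N$ fixed points and the other $x_i$. This assignment has no cycles, since a parent has smaller norm than its child. Hence the integrand is at most the sum of $\prod_jh_j(\|x_j-p_j\|)$ over all assignments without cycles, of which there are at most $(N+k)^k$. Integrate each term over $(\R^d)^k$, always choosing next a variable which is not the parent of any remaining one.
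\end{proof}

Let $\cH$ be the Banach space of measurable $h:(0,\infty)\to\C$ with $e^{-r}h(r)\to0$ as $r\to\infty$ and
$$
\|h\|_*:=\int_{B^d(0,1)}|h(\|y\|)|\dint y+\sup_{r>1}e^{-r}|h(r)|<\infty\,.
$$
Bounded functions with bounded support are dense in $\cH$. We write $r^q$ for the function $r\mapsto r^q$. The map $q\mapsto r^q$ is holomorphic from $\{\re q>-d\}$ to $\cH$.

For $h_1,\ldots,h_k\in\cH$, $x\in W_t^k$ and $B\subset[k]$ put
$$
M_B(x):=\BE\prod_{j\in B}h_j\big(\ell(x_j,\eta\cup\{x_i:i\in B\})\big)\,.
$$
These functions are integrable by Lemma \ref{lem:forest}, since no edge is longer than the diameter of $W_t$. Let $U_t(x)$ be given by \eqref{eq:ursell}, and define the symmetric multilinear form
$$
\Lambda_t(h_1,\ldots,h_k):=\int_{W_t^k}U_t(x)\dint x\,.
$$
We abbreviate $k$ equal arguments $h$ by $h^{\otimes k}$. By the Mecke formula and (U2),
\begin{equation}\label{eq:formal}
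\log\BE\prod_{x\in\eta}\big(1+zh(\ell(x,\eta))\big)=\sum_{k\geq1}\frac{z^k}{k!}\Lambda_t(h^{\otimes k})
\end{equation}
as formal power series in $z$. If $a>-d/m$, we may take $z=1$ and $h=\sum_{j=1}^mu^jr^{ja}/j!$ and compute modulo $u^{m+1}$. The product then equals $e^{uF_t}$, so that
\begin{equation}\label{eq:cumulants}
\sum_{j=1}^m\frac{u^j}{j!}\cum_jF_t\equiv\sum_{k=1}^m\frac1{k!}\Lambda_t(h^{\otimes k})\pmod{u^{m+1}}\,.
\end{equation}
In particular, in the respective ranges of $a$,
\begin{equation}\label{eq:cum23}
\begin{split}
\Var F_t&=\Lambda_t(r^{2a})+\Lambda_t(r^a,r^a)\,,\\
\cum_3F_t&=\Lambda_t(r^{3a})+3\Lambda_t(r^{2a},r^a)+\Lambda_t(r^a,r^a,r^a)\,.
\end{split}
\end{equation}

To describe the limit of $\Lambda_t$, let $\zeta$ be a stationary Poisson process of unit intensity in $\R^d$ and let $e$ be a unit vector. The edge lengths of the directed spanning forest are $\ell_e(x,\xi):=\min\{\|x-y\|:y\in\xi,\ \langle y-x,e\rangle<0\}$. Define $U^e$ like $U_t$, with $(\ell_e,\zeta)$ in place of $(\ell,\eta)$.

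\begin{lemma}\label{lem:forms}
For each $k\in\N$ and $h_1,\ldots,h_k\in\cH$,
\begin{equation}\label{eq:bound}
|\Lambda_t(h_1,\ldots,h_k)|\leq Ct\prod_{j=1}^k\|h_j\|_*\,.
\end{equation}
Moreover, $\Lambda_t/(tV)$ converges pointwise to a bounded multilinear form $\Lambda$ which does not depend on $W$. For bounded $h_j$ with bounded support,
\begin{equation}\label{eq:limit}
\Lambda(h_1,\ldots,h_k)=\int_{(\R^d)^{k-1}}U^e(0,z_2,\ldots,z_k)\dint z\,.
\end{equation}
\end{lemma}

\begin{proof}
If all $h_j$ vanish on $(n,\infty)$, the $j$th factor in $M_B$ depends only on the points in $B^d(x_j,n)$. By independence and (U1), $U_t(x)$ vanishes if the $x_j$ form two groups at distance more than $2n$. Hence
\begin{equation}\label{eq:support}
U_t(x)=0\quad\text{unless}\quad\|x_j-x_1\|\leq2kn\ \text{ for all }j\,,
\end{equation}
and the same holds for $U^e$.

Write $h^{(n)}:=h\I_{(n-1,n]}$ for $n\in\N$, and consider the arguments $h_1^{(n_1)},\ldots,h_k^{(n_k)}$ with $n:=\max_jn_j$. By \eqref{eq:support} it suffices to integrate over at most $Ctn^{d(k-1)}$ products $Q_1\times\ldots\times Q_k$ of closed unit cubes meeting $W_t$. Fix such a product and let $y_j$ have minimal norm in $Q_j\cap W_t$. The parent of $y_j$ is a possible parent of each $x\in Q_j\cap W_t$, so $\ell(x,\eta)\leq\ell(y_j,\eta)+\sqrt d$. This is also true if $y_j=0$.

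Now fix a non-empty $B\subset[k]$. If $n_j\geq2$, we bound the $j$th factor in $M_B$ by $e^{n_j}\|h_j\|_*\I\{\ell(y_j,\eta)\geq n_j-1-\sqrt d\}$. To the variables with $n_j=1$ we apply Lemma \ref{lem:forest} with $R=1$, treating the other variables as part of $\xi$. Let $N$ be the number of points of $\eta\cup\{0\}$ within distance one of the cubes. The integral of $|M_B|$ over $\prod_{j\in B}(Q_j\cap W_t)$ is then at most
$$
\prod_{j\in B}\big(e^{n_j}\|h_j\|_*\big)\ \BE\big[(N+k)^k\,\I\{\ell(y_j,\eta)\geq n_j-1-\sqrt d\text{ for all }j\in B\}\big]\,.
$$
By the Cauchy--Schwarz inequality, \eqref{eq:tail} and $d\geq2$, this is bounded by $C\exp(-c\max_{j\in B}n_j^d)\prod_{j\in B}\|h_j\|_*$. Multiplying over the blocks of each partition, we obtain
$$
|\Lambda_t(h_1^{(n_1)},\ldots,h_k^{(n_k)})|\leq Ct\,n^{d(k-1)}e^{-cn^d}\prod_{j=1}^k\|h_j\|_*\,.
$$
Summation over $n_1,\ldots,n_k$ gives \eqref{eq:bound}.

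By \eqref{eq:bound} and density, it suffices to prove convergence for bounded $h_j$ with bounded support. Substitute $x_1=t^{1/d}w$ and $x_j=x_1+z_j$, where $w\neq0$ is an interior point of $W$. Put $e=w/\|w\|$ and realize $\eta$ as $(x_1+\zeta)\cap W_t$. For fixed $y,z$ we have $\|x_1+y\|-\|x_1+z\|\to\langle y-z,e\rangle$. Only finitely many points of $\zeta$ are relevant. So for almost all $(z_2,\ldots,z_k)$, each factor in $M_B$ almost surely equals its counterpart in the directed spanning forest for all large $t$. Bounded convergence and \eqref{eq:support} yield \eqref{eq:limit}, whose right-hand side does not depend on $e$ by isotropy.
\end{proof}

The next lemma gives the positivity of $v_a$. It will also control the characteristic function away from the origin.

\begin{lemma}\label{lem:leaves}
Let $a\neq0$. There is an event $E_t$ with $\BP(E_t^c)\leq e^{-ct}$ such that
$$
\big|\BE[e^{iuF_t}\I_{E_t}]\big|\leq(1+cu^2)^{-ct}\,,\qquad u\in\R\,.
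$$
If $a>-d/2$, then $\Var F_t\geq ct$.
\end{lemma}

\begin{proof}
We construct a local configuration which forces a point to be a leaf. For an orthonormal basis $e_1,\ldots,e_d$ let
$$
P:=\{-e_d\}\cup\{\pm3e_j-e_d:j<d\}\qquad\text{and}\qquad q^*:=3e_1+2e_d\,.
$$
If a unit vector $v$ satisfies $\langle v,q\rangle\leq0$ for all $q\in P$, then $3|v_j|\leq v_d$ for $j<d$. Hence $v_d>0$ and $\langle v,q^*\rangle\geq v_d>0$. By compactness there is $\vartheta\in(0,1)$ such that every unit vector $v$ satisfies
\begin{equation}\label{eq:alt}
\max_{q\in P}\langle v,q\rangle\geq\vartheta\qquad\text{or}\qquad\min\{v_d,\langle v,q^*\rangle\}\geq\vartheta\,.
\end{equation}
Put $\varepsilon:=\vartheta/10$ and $L:=16/\vartheta$. Fix a closed ball $W'\subset W\setminus\{0\}$ and choose at least $ct$ disjoint balls $B^d(o,L)$ in $t^{1/d}W'$. For each of them choose the basis such that $e_d=o/\|o\|$. Call the ball good if it contains exactly $2d+1$ points of $\eta$, one within distance $\varepsilon$ of $o+q$ for each $q\in\{0\}\cup P\cup\{q^*\}$. We refer to these as the central point $x$, the lower points and the upper point.

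Uniformly in $\|y\|\leq4$ we have $\|o+y\|=\|o\|+y_d+o(1)$. So the lower points have smaller norm than $x$, and the upper point has larger norm. The parent of $x$ is therefore the lower point $y$ near $o-e_d$.

We claim that $x$ is not the parent of any point. This is clear for the lower points. The upper point is within distance $3.2$ of a lower point, whereas its distance to $x$ is at least $\sqrt{13}-0.2>3.2$. It remains to consider $z=o+rv$ with $\|v\|=1$, $r\geq L$ and $\|z\|>\|x\|$. In the first case of \eqref{eq:alt} let $w$ be the corresponding lower point. In the second case let $w$ be the upper point, and note that $\|z\|\geq\|o\|+16$. In both cases $\|w\|<\|z\|$ and
$$
\|z-x\|^2-\|z-w\|^2\geq2r\langle v,w-x\rangle-\|w-o\|^2\geq2L(\vartheta-2\varepsilon)-16>0\,,
$$
which proves the claim.

Deleting the central points of all good balls thus changes no other edge. Let $\mathcal G$ be the $\sigma$-field generated by the set of good balls and by the remaining points of $\eta$. Then $F_t$ is a $\mathcal G$-measurable variable plus the sum of $\|x-y\|^a$ over the good balls. Given $\mathcal G$, the central points are independent and uniformly distributed in their balls $B^d(o,\varepsilon)$.

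Let $\chi$ be the conditional characteristic function of one summand. On $B^d(o,\varepsilon)$ the function $x\mapsto\|x-y\|^a$ has bounded derivatives up to order two, and its gradient is bounded away from zero, uniformly in $y$. The divergence theorem gives $|\chi(u)|\leq u_0/(2|u|)$ with a constant $u_0$. For $0<|u|\leq u_0$ choose an integer $j\geq0$ with $u_0\leq2^j|u|\leq2u_0$. The elementary inequality $1-|\chi(2u)|^2\leq4(1-|\chi(u)|^2)$ yields
$$
1-|\chi(u)|^2\geq4^{-j}\big(1-|\chi(2^ju)|^2\big)\geq 3u^2/(16u_0^2)\,.
$$
Hence $|\chi(u)|^2\leq(1+cu^2)^{-1}$ for all $u$. Letting $u\to0$ shows that each summand has conditional variance at least $c$.

The balls are good independently, with a fixed positive probability. So for small $c$ the event $E_t\in\mathcal G$ that at least $ct$ of them are good satisfies $\BP(E_t^c)\leq e^{-ct}$. Both assertions follow by conditioning on $\mathcal G$.
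\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cum}]
By \eqref{eq:cum23} and Lemma \ref{lem:forms} the limits exist, with
$$
v_a=\Lambda(r^{2a})+\Lambda(r^a,r^a)\,,\qquad w_a=\Lambda(r^{3a})+3\Lambda(r^{2a},r^a)+\Lambda(r^a,r^a,r^a)\,.
$$
We have $v_0=1$, and $v_a>0$ for $a\neq0$ by Lemma \ref{lem:leaves}. Put $\ell_0:=\ell_e(0,\zeta)$. Since $\BP(\ell_0>r)=e^{-\kappa_dr^d/2}$,
$$
\Lambda(r^q)=\BE\ell_0^q=(2/\kappa_d)^{q/d}\,\Gamma(1+q/d)\,,\qquad q>-d\,.
$$
The function $a\mapsto w_a$ is real analytic on $(-d/3,\infty)$. As $a\downarrow-d/3$, its first term tends to infinity and the other two remain bounded. It therefore suffices to show that $w_a>0$ for all large $a$. In the rest of this proof, constants do not depend on $a>0$.

Decompose the arguments of $\Lambda(r^{2a},r^a)$ and $\Lambda(r^a,r^a,r^a)$ into the pieces $h^{(n_j)}$ and apply \eqref{eq:limit}. The only negative terms in \eqref{eq:ursell} come from partitions with two blocks. Where the integrand is non-zero, \eqref{eq:support} gives
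$$
1\leq C(1+\max_j\|z_j\|)^{-2d-1}\prod_jn_j^{2d+1}\,,
$$
and $n_j\leq1+r$ on the support of $h^{(n_j)}$. Insert this into the two-block terms and sum over the $n_j$. This multiplies each argument by $(1+r)^{2d+1}$ and leaves the factor $C(1+\max_j\|z_j\|)^{-2d-1}$, which is integrable over $\R^d$ and over $\R^{2d}$. The new arguments are increasing functions, so omitting the added points can only increase $M_B$. By the Cauchy--Schwarz inequality,
\begin{align*}
w_a&\geq\BE\ell_0^{3a}-C\,\BE[\ell_0^a(1+\ell_0)^{2d+1}]\,\BE[\ell_0^{2a}(1+\ell_0)^{4d+2}]\\
&\geq\BE\ell_0^{3a}\,\Big(1-C(1+a)^C\,\frac{\Gamma(1+a/d)\Gamma(1+2a/d)}{\Gamma(1+3a/d)}\Big)\,.
\end{align*}
By Stirling's formula the quotient decays exponentially in $a$, which completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:edge}}\label{sec:main}

From now on $a\neq0$. The three lemmas of this section also cover $a<-d/2$. Put $g_u(r):=e^{iur^a}-1$. For $\theta\in(0,1]$ we have $|g_u(r)|\leq2|u|^\theta r^{a\theta}$, and hence
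\begin{equation}\label{eq:gnorm}
\|g_u\|_*\leq C|u|^\theta\qquad\text{if }a\theta>-d\,.
\end{equation}
We first turn the formal identity \eqref{eq:formal} into an asymptotic expansion.

\begin{lemma}\label{lem:expansion}
For all $m,p\in\N$ and $|u|\leq t^{-1/3}$,
$$
\BE e^{iuF_t}=\exp\Big(\sum_{k=1}^m\frac{\Lambda_t(g_u^{\otimes k})}{k!}+O(t\|g_u\|_*^{m+1})\Big)+O(t^{-p})\,.
$$
\end{lemma}

\begin{proof}
Assume $u\neq0$ and fix $\theta$ as in \eqref{eq:gnorm}. Put $R:=(\log t)^2$, $h:=g_u\I_{(0,R]}$ and
$$
\varepsilon:=\int_{\R^d}|h(\|y\|)|\dint y\leq CR^Ct^{-\theta/3}\,.
$$
The function $\Psi(z):=\BE\prod_{x\in\eta}(1+zh(\ell(x,\eta)))$ is entire. We have $|\Psi(1)|\leq1$, and $|\BE e^{iuF_t}-\Psi(1)|\leq2tVe^{-cR^d}$ by \eqref{eq:tail} and the Mecke formula. Our aim is to bound $\log\Psi$ on a large disc.

Tile $\R^d$ by a grid of half-open cubes $Q_i$, $i\in\mathbb Z^d$, of side $3R$. Let $I$ index the cubes meeting $W_t$, so that $|I|\leq Ct$. Call $i$ and $j$ adjacent if $\|i-j\|_\infty\leq1$, and let
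$$
Y_i:=\prod_{x\in\eta\cap Q_i}\big(1+zh(\ell(x,\eta))\big)-1\,.
$$
Two subfamilies of the $Y_i$ are independent if no index of one is adjacent to an index of the other. Put
$$
D:=3^d\,,\qquad\tau:=(3e^4D^22^D)^{-1}\,,\qquad\gamma:=(5R)^{-d}\,,\qquad z_0:=\tau\gamma/(2e\varepsilon)\,.
$$
Then $z_0\geq t^{\theta/4}$. Let $|z|\leq z_0$ and $\emptyset\neq A\subset I$. For non-negative $y_j$ one has $\prod_j(1+y_j)-1\leq\tau\prod_j(1+y_j/\tau)$. Together with the Mecke formula and Lemma \ref{lem:forest} this gives
$$
\BE\prod_{i\in A}|Y_i|\leq\tau^{|A|}\sum_{k\geq0}\Big(\frac{z_0\varepsilon}{\tau}\Big)^k\frac{\BE(N+k)^k}{k!}\,,
$$
where $N$ is at most one plus a Poisson variable with mean $|A|/\gamma$. Now $(N+k)^k/k!\leq(e/\gamma)^ke^{\gamma N}$ and $\BE e^{\gamma N}\leq e^{1+2|A|}$. Therefore
\begin{equation}\label{eq:Y}
\BE\prod_{i\in A}|Y_i|\leq2e^{1+2|A|}\tau^{|A|}\leq(e^4\tau)^{|A|}\,.
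\end{equation}

Let $\Xi(A):=\BE\prod_{i\in A}(1+Y_i)$, so that $\Xi(\emptyset)=1$ and $\Xi(I)=\Psi(z)$. We show by induction on $|A|$ that
\begin{equation}\label{eq:ratio}
\Xi(A)\neq0\qquad\text{and}\qquad\Big|\frac{\Xi(A)}{\Xi(A\setminus\{i\})}-1\Big|\leq\frac12\,,\quad i\in A\,.
\end{equation}
Expand the product and sort the terms containing $Y_i$ by the connected component $S$ of $i$. This yields
$$
\Xi(A)-\Xi(A\setminus\{i\})=\sum_{\substack{i\in S\subset A\\ S\text{ connected}}}\BE\Big[\prod_{j\in S}Y_j\Big]\,\Xi(A\setminus\bar S)\,,
$$
where $\bar S$ consists of $S$ and all adjacent indices. By the induction hypothesis, $|\Xi(A\setminus\bar S)|\leq2^{D|S|}|\Xi(A\setminus\{i\})|$. At most $D^{2k}$ connected sets of size $k$ contain $i$, because each is the range of a walk of length less than $2k$ starting at $i$. By \eqref{eq:Y}, the modulus in \eqref{eq:ratio} is thus at most $\sum_{k\geq1}3^{-k}=1/2$. This proves \eqref{eq:ratio}.

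On the disc $|z|\leq z_0$, the function $\Psi$ is consequently a product of $|I|$ holomorphic factors, each within $1/2$ of $1$ and equal to $1$ at $z=0$. So $\log\Psi$ is holomorphic there and bounded by $|I|$. By \eqref{eq:formal} and Cauchy's estimate, for any fixed $n\geq m$,
$$
\log\Psi(1)=\sum_{k=1}^n\frac{\Lambda_t(h^{\otimes k})}{k!}+O(t^{1-n\theta/4})\,.
$$
Choose $n$ so that the error is $O(t^{-p})$. Since $\|g_u-h\|_*\leq2e^{-R}$, the bound \eqref{eq:bound} allows us to replace $h$ by $g_u$ at a cost of $O(t^{-p})$. It also shows that the terms with $m<k\leq n$ are $O(t\|g_u\|_*^{m+1})$. As $|\Psi(1)|\leq1$, the error $O(t^{-p})$ can be moved out of the exponent.
\end{proof}

For negative powers we need the one-edge term more precisely.

\begin{lemma}\label{lem:short}
Let $a<0$, and let $H:(0,\infty)\to\C$ be measurable, bounded on $(0,1]$ and $\nu$-integrable on $[1,\infty)$. Then
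\begin{multline*}
\Big|\Lambda_t(H(r^a))-\beta t\int_1^\infty H\dint\nu\Big|\leq Ct\sup_{y\leq1}|H(y)|\\
+C\int_1^\infty|H(y)|\big(ty^{-\alpha}+t^{1-1/d}y^{-\alpha/d}+1\big)\,\nu(\mathrm dy)\,.
\end{multline*}
\end{lemma}

\begin{proof}
We have $\Lambda_t(h)=\int_{W_t}\BE h(\ell(x,\eta))\dint x$. Edges longer than one account for the first error term, so let $h(r):=H(r^a)\I\{r\leq1\}$. Applying the Mecke formula to the parent of $x$ gives
\begin{align*}
\Lambda_t(h)={}&\int_{W_t^2}\I\{\|y\|<\|x\|\}\,h(\|x-y\|)\,\BP(\ell(x,\eta)\geq\|x-y\|)\dint(x,y)\\
&+\int_{W_t}h(\|x\|)\,\BP(\ell(x,\eta)=\|x\|)\dint x\,.
\end{align*}
Note that $\BP(\ell(x,\eta)<r)\leq\kappa_dr^d+\I\{\|x\|<r\}$. So replacing the first probability by one and dropping the second integral costs at most $C\int|h(\|z\|)|(t\|z\|^d+1)\dint z$. By symmetry in $x$ and $y$, what remains is
$$
\frac12\int_{\R^d}h(\|z\|)\,\lambda_d\big(W_t\cap(W_t+z)\big)\dint z\,.
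$$
By convexity, $W_t\setminus(W_t+z)$ meets each line parallel to $z$ in a set of length at most $\|z\|$. The volume in the integral is therefore $tV+O(t^{1-1/d}\|z\|)$. Finally, $z\mapsto\|z\|^a$ maps Lebesgue measure on the unit ball to $\kappa_d\nu$ on $[1,\infty)$.
\end{proof}

Put $h_b(r):=r^a\I\{r^a\leq b\}$. As in \eqref{eq:cum23}, $\Var F_t^{[b]}=\Lambda_t(h_b^2)+\Lambda_t(h_b,h_b)$. For $\alpha=2$ and $b=(\beta t\log t)^{1/2}$, the first term is $2\beta t\log b+O(t)$ by Lemma \ref{lem:short}, and the second is $O(t)$ by \eqref{eq:bound}. This proves \eqref{eq:sigma}.

From now on we write
$$
u=s/\sigma_t\,,\qquad\chi_t(s):=\BE e^{isX_t}\,,\qquad\tilde\chi_t(s):=\BE[e^{isX_t}\I_{E_t}]\,,
$$
with $E_t$ from Lemma \ref{lem:leaves}. Note that $|\chi_t-\tilde\chi_t|\leq e^{-ct}$.

\begin{lemma}\label{lem:tails}
Let $\alpha_0:=2$ for $a\geq-d/2$ and $\alpha_0:=\alpha$ otherwise. Then, for $T\geq1$,
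$$
\int_{|s|>T}|\tilde\chi_t(s)|\dint s\leq Ce^{-cT^{\alpha_0}}+O(t^{-p})\,.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:leaves}, the range $|u|>t^{-1/3}$ contributes at most $C\sigma_t\exp(-ct^{1/3})$. Since $\sigma_t$ grows polynomially, it suffices to show that $|\tilde\chi_t(s)|\leq e^{-c|s|^{\alpha_0}}+O(t^{-p})$ for $|u|\leq t^{-1/3}$. For $a>-d/2$ this again follows from Lemma \ref{lem:leaves}.

Let $a\leq-d/2$. Put $\omega(u):=|u|^\alpha$ if $\alpha<2$ and $\omega(u):=u^2\log(1/|u|)$ if $\alpha=2$. Apply Lemma \ref{lem:short} to $H(y)=(1-\cos uy)\I\{y>y_0\}$, with a constant $y_0$ so large that the error is at most half of the main term. We obtain
$$
-\re\Lambda_t(g_u)\geq\frac{\beta t}2\int_{y_0}^\infty(1-\cos uy)\,\nu(\mathrm dy)\geq ct\,\omega(u)\,.
$$
By \eqref{eq:gnorm} with $\theta=\min\{1,3\alpha/4\}$ we have $\|g_u\|_*^2=o(\omega(u))$ as $u\to0$. Lemma \ref{lem:expansion} with $m=1$ thus gives $|\tilde\chi_t(s)|\leq e^{-ct\omega(u)}+O(t^{-p})$. Finally, $t\omega(u)\geq c|s|^{\alpha_0}$ by the choice of $\sigma_t$.
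\end{proof}

For $a\geq-d/2$ these tools are combined as follows. Let $t^{-C}\leq\varepsilon_t\to0$. Let $f_t$ be real integrable functions with integral one and $|\hat f_t(s)|\leq C(1+|s|)^Ce^{-s^2/2}$, and suppose that
\begin{equation}\label{eq:hyp}
|\chi_t(s)-\hat f_t(s)|\leq C\varepsilon_t(1+|s|)^Ce^{-s^2/2}+O(t^{-p})\,,\qquad|s|\leq\log(1/\varepsilon_t)\,.
\end{equation}
Then $\int|\tilde\chi_t-\hat f_t|\dint s\leq C\varepsilon_t$ by Lemma \ref{lem:tails}, and Lemma \ref{lem:inv} yields
\begin{equation}\label{eq:concl}
\sup_A\Big|\BP(X_t\in A)-\int_Af_t\dint x\Big|\leq C\varepsilon_tT+\int_{|x|>T}|f_t|\dint x\,,\qquad T>0\,.
\end{equation}
In the range of \eqref{eq:hyp} we have $|u|\leq t^{-1/3}$, so Lemma \ref{lem:expansion} is available.

\begin{proof}[Proof of Theorem \ref{thm:edge}]
Choose $\delta\in(0,1]$ with $(m+\delta)a>-d$. By Taylor's formula, $\|g_u\|_*\leq C|u|$ and
$$
\Big\|g_u-\sum_{j=1}^m\frac{(iu)^j}{j!}r^{ja}\Big\|_*\leq C|u|^{m+\delta}\,.
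$$
Insert this into Lemma \ref{lem:expansion} and use \eqref{eq:cumulants} and \eqref{eq:bound}. With $\varepsilon_t:=t^{-(m-2+\delta)/2}$ we get
$$
\chi_t(s)=\exp\Big(-\frac{s^2}2+\sum_{j=3}^m\frac{(is)^j}{j!}\cum_jX_t+O(\varepsilon_t|s|^{m+\delta})\Big)+O(t^{-p})\,,
$$
where $\cum_jX_t=O(t^{1-j/2})$. The Fourier transform of $\mathrm{He}_n\phi$ is $(is)^ne^{-s^2/2}$. Expanding the exponential therefore gives \eqref{eq:hyp} for $f_t=f_{m,t}$. Now take $T=\log t$ in \eqref{eq:concl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $a>-d/3$, relation \eqref{eq:main} follows from Theorem \ref{thm:edge} with $m=3$ and Theorem \ref{thm:cum}. So let $-d/2\leq a\leq-d/3$, that is, $2\leq\alpha\leq3$.

For $\alpha<3$, the $x$-derivative of the integrand defining $G_\alpha$ has $L^1$-norm $O(\min\{y^2,y^3\})$ if $\alpha>2$, and $O(\min\{y,y^3\})$ if $\alpha=2$. Hence $G_\alpha'$ is integrable, and its Fourier transform is $e^{-s^2/2}\psi_\alpha(s)$ with
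$$
\psi_\alpha(s):=\int_0^\infty\Big(e^{isy}-1-isy+\frac{s^2y^2}2\I\{\alpha>2\text{ or }y\leq1\}\Big)\,\nu(\mathrm dy)\,.
$$
In all cases write $\widehat{G'}(s)=e^{-s^2/2}\psi(s)$. Then $\psi(0)=0$ and $|\psi(s)|\leq C(1+|s|)^3$. We shall find $\tilde\rho_t\sim\rho_t$ and $\varepsilon_t\geq\rho_t^2$ with $\varepsilon_t\sqrt{\log(1/\rho_t)}=o(\rho_t)$ such that, for $|s|\leq\log(1/\varepsilon_t)$,
\begin{equation}\label{eq:goal}
\chi_t(s)=\exp\Big(-\frac{s^2}2+\tilde\rho_t\psi(s)+O\big(\varepsilon_t(1+|s|)^4\big)\Big)+O(t^{-p})\,.
\end{equation}
In this range $\rho_t(1+|s|)^4\to0$ uniformly, so \eqref{eq:goal} implies \eqref{eq:hyp} for $f_t=\phi+\tilde\rho_tG'$. Then \eqref{eq:concl} with $T=2\sqrt{\log(1/\rho_t)}$ gives \eqref{eq:main}.

\medskip\noindent\emph{The case $2<\alpha\leq3$.}
Let $H(y):=e^{iuy}-1-iuy+u^2y^2/2$. Since $\|g_u-iur^a\|_*\leq Cu^2$, it follows from \eqref{eq:bound} that $\Lambda_t(g_u,g_u)=-u^2\Lambda_t(r^a,r^a)+O(t|u|^3)$. By Lemma \ref{lem:expansion} with $m=2$ and \eqref{eq:cum23},
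$$
\chi_t(s)=\exp\big(-s^2/2+\Lambda_t(H(r^a))+O(t|u|^3)\big)+O(t^{-p})\,.
$$
We have $|H(y)|\leq C|uy|^\theta$ for each $\theta\in[2,3]$. In Lemma \ref{lem:short} we use this with $\theta:=\min\{3,\alpha+1/d\}<\alpha+\alpha/d$ for the terms containing $t$, and with exponent $2$ for the last term. This gives
$$
\Lambda_t(H(r^a))=\beta t\int_1^\infty H\dint\nu+O(t|u|^\theta+u^2)\,.
$$
If $\alpha<3$, then $\int_1^\infty H\dint\nu=\sigma_t^{-\alpha}\psi_\alpha(s)+O(|u|^3)$. Since $\sigma_t^2\sim v_aVt$ and $\theta>\alpha$, we obtain \eqref{eq:goal} with $\varepsilon_t=t^{1-\theta/2}+\rho_t^2$.

If $\alpha=3$, we use $H(y)=(iuy)^3/6+O(u^4y^4)$ for $y\leq1/|u|$ and $H(y)=O(u^2y^2)$ for $y>1/|u|$. This yields
$$
\int_1^\infty H\dint\nu=\tfrac12(iu)^3\log(1/|u|)+O(|u|^3)\,.
$$
Here $\log(1/|u|)=\frac12\log t+O(1+|\log|s||)$, so the main term of $\Lambda_t(H(r^a))$ is $\frac14\beta t\sigma_t^{-3}(is)^3\log t$. As $(is)^3e^{-s^2/2}$ is the Fourier transform of $-\phi'''$, we obtain \eqref{eq:goal} with $\varepsilon_t=t^{-1/2}$.

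\medskip\noindent\emph{The case $\alpha=2$.}
Let $b=(\beta t\log t)^{1/2}$ and $\varepsilon_t:=(\log t)^{-3/2}$. By \eqref{eq:sigma}, $b/\sigma_t=1+O(\log\log t/\log t)$. Put
$$
H(y):=e^{iuy}-1-iuy+\tfrac12u^2y^2\I\{y\leq b\}\,.
$$
Distinguishing whether or not $y=r^a$ exceeds $b$, we find
\begin{align*}
|g_u(r)-iuh_b(r)|&\leq C(1+|s|)^2(r^a/b)^{3/2}\,,\\
|H(y)|&\leq C(1+|s|)^3\min\{y/b,(y/b)^3\}\,.
\end{align*}
Since $3a/2>-d$, the first bound and \eqref{eq:bound} give
$$
\Lambda_t(g_u,g_u)=-u^2\Lambda_t(h_b,h_b)+O\big((1+|s|)^3tb^{-5/2}\big)\,.
$$
The minimum in the second bound is at most $(y/b)^{2+1/d}$. So Lemma \ref{lem:short} gives
$$
\Lambda_t(H(r^a))=\beta t\int_0^\infty H\dint\nu+O\big((1+|s|)^3(tb^{-2-1/d}+b^{-1})\big)\,,
$$
and the main term here equals $\psi_2(sb/\sigma_t)/\log t$. Recall that $\sigma_t^2=\Lambda_t(h_b^2)+\Lambda_t(h_b,h_b)$ and that $\|g_u\|_*\leq C|u|$. Lemma \ref{lem:expansion} with $m=2$ now shows that
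$$
\chi_t(s)=\exp\Big(-\frac{s^2}2+\frac{\psi_2(sb/\sigma_t)}{\log t}+O\big((1+|s|)^3t^{-1/(2d)}\big)\Big)+O(t^{-p})\,.
$$
Differentiation under the integral gives $|\psi_2'(s)|\leq C(1+|s|)^2$. Replacing $sb/\sigma_t$ by $s$ thus costs $O(\varepsilon_t(1+|s|)^3)$, and \eqref{eq:goal} follows.

\medskip\noindent\emph{The distances and their optimality.}
The two limits are immediate from \eqref{eq:main}, since $\int G'\dint x=0$. Let $a\notin\cZ_d$. For $a\geq-d/3$, $\psi$ is a non-zero multiple of $s^3$. For $2<\alpha<3$, $\re\psi_\alpha(s)$ is a positive multiple of $|s|^\alpha$. For $\alpha=2$, the substitution $y\mapsto y/|s|$ shows that $\re\psi_2(s)=s^2(\log|s|+\mathrm{const})$. In no case is $\psi$ a polynomial of degree at most two. In particular, $G\neq0$.

Suppose that \eqref{eq:lower} fails. Then along some sequence $t\to\infty$ there are $\mu_t\in\R$ and $\tau_t>0$ with
$$
\Phi\big((x-\mu_t)/\tau_t\big)=\Phi(x)+\rho_tG(x)+o(\rho_t)\,,\qquad x\in\R\,.
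$$
Taking $x=0$ and $x=1$ shows that $\mu_t$ and $\tau_t-1$ are $O(\rho_t)$. Along a subsequence, $\mu_t/\rho_t\to c_1$ and $(\tau_t-1)/\rho_t\to c_2$ for some $c_1,c_2\in\R$. Hence $G(x)=-(c_1+c_2x)\phi(x)$. This makes $\psi$ a polynomial of degree at most two, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:stable}}\label{sec:stable}

Let $0<\alpha<2$ and $b:=\sigma_t=(\beta t)^{1/\alpha}$. Denote the expression in brackets in Theorem \ref{thm:stable} by $\rho_t$ and the right-hand side of \eqref{eq:stable} by $\psi(s)$. Then $\re\psi(s)=-c|s|^\alpha$ and $\rho_t\geq1/t$. Put
$$
H(y):=e^{iuy}-1-iuy\I\{y\leq b\}\qquad\text{and}\qquad\Omega(s):=|s|^{\alpha/2}+s^2\,.
$$
We have $\Lambda_t(g_u)=iu\,\BE F_t^{[b]}+\Lambda_t(H(r^a))$ and $\beta t\int_0^\infty H\dint\nu=\psi(s)$. Moreover,
$$
|H(y)|\leq2\Omega(s)\min\{(y/b)^2,(y/b)^{\alpha/2}\}\,.
$$
For $\theta\geq\alpha$ let
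$$
J(\theta):=\int_1^\infty\min\{(y/b)^2,(y/b)^{\alpha/2}\}\,y^{-\theta-1}\dint y\,.
$$
Splitting at $y=b$ gives $J(\theta)\leq C(b^{-2}+b^{-\theta})$ for $\theta\neq2$ and $J(2)\leq Cb^{-2}\log b$. Hence, by Lemma \ref{lem:short},
\begin{align*}
|\Lambda_t(H(r^a))-\psi(s)|&\leq C\Omega(s)\big(tb^{-2}+tJ(2\alpha)+t^{1-1/d}J(\alpha+\alpha/d)+J(\alpha)\big)\\
&\leq C\Omega(s)\rho_t\,.
\end{align*}
Similarly, $|g_u(r)|\leq2(|s|+|s|^{\alpha/2})\min\{r^a/b,(r^a/b)^{\alpha/2}\}$ implies
$$
\|g_u\|_*\leq C(|s|+|s|^{\alpha/2})\big(b^{-1}+b^{-\alpha}+\I\{\alpha=1\}\,b^{-1}\log b\big)\,,
$$
so that $t\|g_u\|_*^2\leq C\Omega(s)\rho_t$.

Let $L:=(\log t)^{2/\alpha}$. For $|s|\leq L$ we have $|u|\leq t^{-1/3}$, and $\Omega(s)\rho_t\to0$ uniformly. Lemma \ref{lem:expansion} with $m=1$ therefore yields
\begin{equation}\label{eq:stablecf}
|\chi_t(s)-e^{\psi(s)}|\leq C\rho_t\,\Omega(s)\,e^{-c|s|^\alpha}+O(t^{-p})\,,\qquad|s|\leq L\,.
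\end{equation}
Together with Lemma \ref{lem:tails} this gives $\int|\tilde\chi_t-e^\psi|\dint s\leq C\rho_t$. Applying Lemma \ref{lem:inv} to the density of $S_\alpha$ with $T=\rho_t^{-1/2}$, we conclude that $d_{TV}(X_t,S_\alpha)\to0$.

For the Kolmogorov distance we use \eqref{eq:esseen} with $T=1/\rho_t$. Since $\alpha/2<1$, we have $\BE F_t^{\alpha/2}\leq\Lambda_t(r^{-d/2})\leq Ct$. Also $\BE F_t^{[b]}\leq btV$. Hence $\BE|X_t|^{\alpha/2}\leq Ct$, and
$$
|\chi_t(s)-1|+|e^{\psi(s)}-1|\leq Ct|s|^{\alpha/2}\,,\qquad|s|\leq1\,.
$$
The range $|s|\leq t^{-4/\alpha}$ thus contributes $O(1/t)$ to the integral in \eqref{eq:esseen}. The range $t^{-4/\alpha}<|s|\leq L$ contributes $O(\rho_t)$ by \eqref{eq:stablecf}, and the range $L<|s|\leq T$ contributes $O(t^{-p})$ by Lemma \ref{lem:tails}. This proves the bound for large $t$, and enlarging $C$ extends it to all $t\geq2$. \qed

\end{document}
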